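\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, margin=1in]{geometry}

\setlist[enumerate]{label=(\roman*),leftmargin=0.9cm}
\setlist[itemize]{leftmargin=0.9cm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PPP}{\mathbb{P}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\Col}[2]{\mathrm{Col}({#1},{<}{#2})}
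\newcommand{\Add}[2]{\mathrm{Add}({#1},{#2})}
\newcommand{\Set}[2]{\{{#1}\mid{#2}\}}
\newcommand{\seq}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}

\title[Recovering the ground model]{Proper iterations of inaccessible length determine their ground model up to small forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the usual forcing iterations of inaccessible length $\theta$ determine their ground model up to forcing of size less than $\theta$. If one model is obtained by such iterations over two ground models, then some proper initial segments of the two iterations already produce the same model. This applies to the L\'evy collapse $\Col{\mu}{\theta}$ for uncountable regular $\mu$, to Mitchell's forcing, to countable support iterations of proper forcings and to revised countable support iterations of semiproper forcings. Hence each of these forcings characterizes, among inaccessible cardinals, every large cardinal property that is unaffected by small forcing. This answers two questions of Holy, L\"ucke and Njegomir.
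\end{abstract}

\maketitle

\section{Introduction}

Many important models of set theory are obtained by an iteration whose length $\theta$ is a large cardinal and which turns $\theta$ into $\omega_2$. L\'evy collapse extensions, Mitchell's model of the tree property \cite{Mitchell} and the standard models of the Proper Forcing Axiom and of Martin's Maximum \cite{FMS} are all of this kind. The theory of the extension depends on how large $\theta$ was, and it is natural to ask how much of this largeness can be read back from the extension. Inner model theory finds large cardinals in canonical inner models, but these need not be the model that one started from. In this paper, we show that the extension determines the original model itself, up to small forcing.

Holy, L\"ucke and Njegomir gave the following precise form to the problem of recovering large cardinals from generic extensions.

\begin{definition}[{see \cite[Definition 1.1]{HLN}}]
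Let $\theta\mapsto\PPP(\theta)$ be a definable assignment of partial orders to infinite cardinals, and let $\Phi(v)$ and $\varphi(v)$ be formulas.
\begin{enumerate}
\item This assignment \emph{characterizes $\Phi$ through $\varphi$} if $\ZFC$ proves
\[ \Phi(\theta)~\longleftrightarrow~\one\Vdash_{\PPP(\theta)}\varphi(\check\theta) \]
for all infinite cardinals $\theta$. If the equivalence is only required for inaccessible $\theta$, then we speak of a characterization \emph{among inaccessible cardinals}.
\item The characterization is \emph{strong} if $\ZFC$ also proves that $\Phi(\theta)$ and $\varphi(\theta)$ are equivalent for inaccessible $\theta$.
\end{enumerate}
\end{definition}

They proved that Neeman's pure side condition forcing strongly characterizes a range of properties from inaccessibility to almost hugeness, by finding a suitable combinatorial principle for each of them. Their arguments depend on the $\sigma$-approximation property of quotients, which the L\'evy collapse lacks. In fact, they showed that the L\'evy collapse cannot characterize inaccessibility, and that the natural principle for weak compactness does not work for it (see \cite[Proposition 1.2 \& Theorem 9.3]{HLN}). This led them to ask the following questions (see \cite[Questions 9.1 \& 9.2]{HLN}):
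\begin{itemize}
\item Does $\CCC_\theta=\Add{\omega}{1}*\Col{\omega_1}{\theta}$ characterize $\Pi^m_n$-indescribability, subtlety or $\lambda$-ineffability?
\item Does $\Col{\omega_1}{\theta}$ characterize weak compactness among inaccessible cardinals, through any formula at all?
\end{itemize}

We answer both questions positively, as consequences of a general theorem about \emph{$\mu$-iterations of length $\theta$}. Roughly, these are iterations of forcings of size less than $\theta$ that take direct limits at cofinality $\mu$ and have proper quotients. For $\mu=\omega_1$, semiproper quotients suffice. The definition is given in Section \ref{section:iterations}. It covers the following forcings:
\begin{itemize}
\item The L\'evy collapse $\Col{\mu}{\theta}$, for every uncountable regular $\mu<\theta$.
\item The forcing $\CCC_\theta$ and Mitchell's forcing.
\item Finite support iterations of c.c.c.\ forcings and countable support iterations of proper forcings.
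\item The usual revised countable support iterations of semiproper forcings.
\end{itemize}
Recall that a \emph{ground} is an inner model of $\ZFC$ over which $\VV$ is a set-generic extension. We write $G_\gamma$ for the restriction of a generic filter $G$ to the first $\gamma$ stages of an iteration.

\begin{theorem}\label{theorem:main}
Let $W$ and $W'$ be grounds in which $\theta$ is inaccessible. Assume that
\[ \VV~=~W[G]~=~W'[G'], \]
where $G$ is generic over $W$ for a $\mu$-iteration of length $\theta$ in $W$, and $G'$ is generic over $W'$ for a $\mu$-iteration of length $\theta$ in $W'$. Then $W[G_\gamma]=W'[G'_\gamma]$ holds for stationarily many $\gamma<\theta$.
\end{theorem}

No relation between the two iterations is assumed, and neither ground is assumed to contain the other. The conclusion cannot be improved to $W=W'$, because $W[G_\delta]$ can always take the place of $W$.

Call a formula $\Phi(v)$ \emph{stable under small forcing} if $\ZFC$ proves that $\Phi(\theta)$ is equivalent to $\one\Vdash_\QQQ\Phi(\check\theta)$ whenever $\theta$ is inaccessible and $\QQQ$ is a partial order of size less than $\theta$. By the L\'evy--Solovay theorem and its relatives (see \cite{LS}, \cite{HW} and \cite{Hamkins}), this holds for the familiar large cardinal properties. Examples are Mahlo, weakly compact, indescribable, subtle, ineffable, measurable, strong, Woodin, strongly compact, supercompact and huge cardinals.

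\begin{theorem}\label{theorem:characterization}
Let $\Phi(v)$ be stable under small forcing.
\begin{enumerate}
\item There is a formula $\Phi^*(v,w)$ such that $\ZFC$ proves
\[ \Phi(\theta)~\longleftrightarrow~\one\Vdash_\PPP\Phi^*(\check\theta,\check\mu) \]
for all inaccessible cardinals $\theta$ and all $\mu$-iterations $\PPP$ of length $\theta$.
\item If $0<n<\omega$, then $\Col{\omega_n}{\theta}$ strongly characterizes $\Phi$ among inaccessible cardinals.
\item If $\Phi$ provably implies inaccessibility, then $\CCC_\theta$ strongly characterizes $\Phi$.
\end{enumerate}
\end{theorem}

We also determine exactly which properties $\Col{\omega_n}{\theta}$ characterizes among inaccessible cardinals (Theorem \ref{theorem:exact}). The characterizing formulas quantify over grounds, so they are not combinatorial principles like those of \cite{HLN}.

Apart from \cite{HLN}, the closest earlier results are the following. Laver \cite{Laver} and Woodin showed that every ground is definable from a parameter (see also \cite{FHR}), and Usuba \cite{Usuba} showed that any two grounds contain a common ground. These theorems do not compare the large cardinal properties of $\theta$ in different grounds. Viale and Wei\ss\ \cite{VW} showed that if a standard iteration of inaccessible length $\theta$ forces the Proper Forcing Axiom and $\theta=\omega_2$, then $\theta$ is strongly compact, and that $\theta$ is supercompact if the iteration is proper. Like the results of \cite{HLN}, this is proved by pulling a particular principle back from the extension. Theorem \ref{theorem:main} makes no assumption about what holds in the extension.

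The starting point of the proof is the well-known fact that direct limits of cofinality $\mu$ add new subsets of $\mu$. Assume that some set $A\in W'$ lies in no model $W[G_\delta]$. Then, at every stage, some value of $A$ is still undecided over $W$. If $W'$ could list $\mu$ many such places, then the values of $A$ at these places would form a new subset of $\mu$ in $W'$. This would happen unboundedly often, although $\theta$ is inaccessible in $W'$. The difficulty is that the undecided places are computed over $W$, and small sets in $W$ need not be covered by small sets in $W'$. We use properness to find a set of places, lying in a small extension of $W'$, to which we can keep returning while we change the tails of the two generic filters in turn. The well-foundedness of the ordinals then fixes one of these places.

Section \ref{section:iterations} introduces $\mu$-iterations. Sections \ref{section:variants} to \ref{section:proof} contain the proof of Theorem \ref{theorem:main}, and Section \ref{section:characterizations} derives the characterizations. In the final section, we discuss the hypotheses of the main theorem and list some open questions.

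\section{Iterations of inaccessible length}\label{section:iterations}

Recall that a partial order $\QQQ$ is \emph{proper} if, for every sufficiently large regular $\chi$ and every countable $N\prec\HH{\chi}$ with $\QQQ\in N$, every condition in $N$ has an extension that forces $N[\dot G]\cap\Ord=N\cap\Ord$. It is \emph{semiproper} if the same holds with $\omega_1$ in place of $\Ord$.

Assume that a partial order $\PPP$ is the union of an increasing sequence $\seq{\PPP_\delta}{\delta<\theta}$ of complete suborders. If $G$ is $\PPP$-generic over $\VV$, then we set $G_\delta=G\cap\PPP_\delta$. The quotient $\PPP/G_\delta$ consists of the conditions in $\PPP$ that are compatible with all elements of $G_\delta$. We call $\gamma<\theta$ a \emph{$\mu$-point of $G$} if $\gamma$ has cofinality $\mu$ in $\VV[G_\beta]$ for some $\beta<\gamma$.

\begin{definition}\label{definition:iteration}
Let $\theta$ be inaccessible and let $\mu<\theta$ be an uncountable regular cardinal. A \emph{$\mu$-iteration of length $\theta$} is a partial order $\PPP$ with the $\theta$-chain condition, together with an increasing sequence $\seq{\PPP_\delta}{\delta<\theta}$ of complete suborders of size less than $\theta$ whose union is $\PPP$, such that the following statements hold whenever $G$ is $\PPP$-generic over $\VV$:
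\begin{enumerate}
\item $\mu$ is regular in $\VV[G]$.
\item If $\gamma$ is a $\mu$-point of $G$ and $p\in G_\gamma$, then for some $\delta<\gamma$, there is a condition in $G_\delta$ that forces $p$ to be in the generic filter.
\item If $\gamma$ is a $\mu$-point of $G$, then in $\VV[G_\gamma]$, either $\PPP/G_\gamma$ is proper, or it is semiproper and $\mu=\omega_1$.
\end{enumerate}
\end{definition}

The trivial forcing is a $\mu$-iteration of length $\theta$ for every such $\mu$. The next proposition collects the other examples.

\begin{proposition}
Let $\theta$ be inaccessible.
\begin{enumerate}
\item If $\mu<\theta$ is uncountable and regular, then $\Col{\mu}{\theta}$ is a $\mu$-iteration of length $\theta$.
\item Up to forcing equivalence, $\CCC_\theta$ and Mitchell's forcing are $\omega_1$-iterations of length $\theta$.
\item The direct limit of an iteration $\seq{\PPP_\delta}{\delta<\theta}$ of partial orders of size less than $\theta$ is an $\omega_1$-iteration of length $\theta$ in each of the following cases:
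\begin{itemize}
\item It is a finite support iteration of c.c.c.\ forcings.
\item It is a countable support iteration of proper forcings.
\item It is a revised countable support iteration of semiproper forcings in which each $\PPP_{\delta+1}$ forces $|\PPP_\delta|\leq\aleph_1$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
We use the natural initial segments. The chain condition and the preservation of $\mu$ are standard. A $\mu$-point has cofinality at least $\mu$ in $\VV$, and uncountable cofinality in all intermediate extensions. So in every case, the conditions in the generic filter at such a stage come from the direct limit. For revised countable support, this is immediate from the definition in \cite{Fuchs}. The quotients in (i) and the quotients of $\CCC_\theta$ are $\sigma$-closed. The quotients of Mitchell's forcing are projections of products of a c.c.c.\ forcing and a $\sigma$-closed forcing (see \cite{Abraham}), and so they are proper. In (iii), the quotients are c.c.c., proper and semiproper, respectively, by the iteration theorems for these classes (see \cite[Chapters III \& X]{Shelah} and \cite{Fuchs}).
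\end{proof}

Every antichain in a $\mu$-iteration of length $\theta$ is contained in some $\PPP_\delta$. This has the following standard consequences, which we will use freely.

\begin{proposition}\label{proposition:basic}
Let $\PPP$ be a $\mu$-iteration of length $\theta$ and let $G$ be $\PPP$-generic over $\VV$.
\begin{enumerate}
\item $\theta$ is regular in $\VV[G]$ and inaccessible in each $\VV[G_\delta]$. Every club subset of $\theta$ in $\VV[G]$ contains a club that lies in $\VV$.
\item Every function in $\VV[G]$ from an ordinal less than $\theta$ into $\VV$ lies in some $\VV[G_\delta]$.
\item If $\dot Z$ is a name for a subset of $\theta$, then for club many $\alpha<\theta$, there is a $\PPP_\alpha$-name that is forced to be equal to $\dot Z\cap\alpha$. \qed
\end{enumerate}
\end{proposition}

\section{Variants and windows}\label{section:variants}

In this section and the next two, we fix $\theta$, $\mu$, $W$, $W'$, $G$ and $G'$ as in Theorem \ref{theorem:main}, and we let $\PPP\in W$ and $\PPP'\in W'$ be the two iterations. Thus $\VV$ now denotes the common extension. Since the assumptions are symmetric, every definition and result given for $W$ has a counterpart for $W'$, which we mark by a prime.

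\begin{definition}
Given $\delta<\theta$, two filters $H$ and $K$ that are $\PPP$-generic over $W$ are \emph{$\delta$-variants} of each other if $H_\delta=K_\delta$.
\end{definition}

We take these filters from a fixed generic extension of $\VV$ in which the power sets of $\PPP$ and $\PPP'$ in $\VV$ are countable. Then a statement of the forcing language holds for some $\delta$-variant of $K$ if and only if some condition in $\PPP/K_\delta$ forces it. In particular, quantification over $\delta$-variants of $K$ can be expressed in $W[K_\delta]$. Note that a $\gamma$-variant is also a $\delta$-variant for all $\delta\leq\gamma$.

For each set $x\in\VV$ that we consider, we fix a $\PPP$-name $\dot x\in W$ with $\dot x^G=x$, and we write $x^H$ for $\dot x^H$. Elements of $W$ receive their check names. If $x$ is a subset of a given set in $W$, or a function between given sets of ordinals, then we choose $\dot x$ so that this is forced. For $\PPP'$-generic filters $H'$ over $W'$, we define $x^{H'}$ in the same way, using a $\PPP'$-name in $W'$.

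\begin{lemma}\label{lemma:transfer}
If $\varphi(x_0,\ldots,x_{n-1},G)$ holds in $\VV$, then $\varphi(x_0^H,\ldots,x_{n-1}^H,H)$ holds in $W[H]$ for all sufficiently large $\delta<\theta$ and all $\delta$-variants $H$ of $G$. A single bound on $\delta$ works for countably many choices of the parameters.
\end{lemma}

\begin{proof}
Each instance is forced by a condition in $G$. Since $\theta$ is regular in $\VV$, countably many conditions in $G$ are contained in a single $G_\delta$.
\end{proof}

Thus, for large $\delta$, the definitions of our objects and the relations between them remain valid in all $\delta$-variants. We will use this constantly.

Let $E$ denote the set of all ordinals less than $\theta$ that are $\mu$-points of both $G$ and $G'$. Elements of $E$ have cofinality $\mu$ in $\VV$. The next definition provides a notion of smallness that is shared by the two grounds.

\begin{definition}
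\begin{enumerate}
\item A \emph{window} is a set $X\subseteq\theta$ of order type $\mu$ that lies in $W[G_\beta]\cap W'[G'_\beta]$ for some $\beta<\sup X$.
\item A set $Z\subseteq\theta$ is \emph{null} if there is a club $C\subseteq\theta$ such that $Z\cap X$ is bounded in $\sup X$ for every window $X$ with $\sup X\in C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:windows}
The set $E$ is stationary in $\theta$. The null sets form a $\sigma$-ideal that contains all bounded subsets of $\theta$ and does not contain $\theta$.
\end{lemma}

\begin{proof}
Let $C\subseteq\theta$ be a club. Choose a decreasing sequence $\seq{C_n}{n<\omega}$ of club subsets of $C$ with $C_{2n}\in W$ and $C_{2n+1}\in W'$. The club
\[ D~=~\bigcap_{n<\omega}C_{2n}~=~\bigcap_{n<\omega}C_{2n+1} \]
lies in $W[G_\beta]\cap W'[G'_\beta]$ for some $\beta<\theta$, by Proposition \ref{proposition:basic}. The first $\mu$ elements of $D$ above $\beta$ form a window $X$ with $\sup X\in C$. So $\theta$ is not null. The supremum of every window is in $E$, and so $E$ is stationary. Since these suprema have uncountable cofinality in $\VV$, the null sets are closed under countable unions.
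\end{proof}

Given $Z\subseteq\theta$, we define
\[ \Diamond Z~=~\Set{\delta<\theta}{\text{$\delta\in Z^H$ for some $\delta$-variant $H$ of $G$}}, \]
and we define $\Diamond'Z$ using variants of $G'$. We write $Y\subseteq^*Z$ if $Y\setminus Z$ is bounded in $\theta$. Part (ii) of the following lemma is where we make essential use of the inaccessibility of $\theta$.

\begin{lemma}\label{lemma:null}
Let $Z\subseteq\theta$.
\begin{enumerate}
\item If $Z$ is null, then $\Diamond Z$ is null.
\item If $Z\in W'[G'_\beta]$ for some $\beta<\theta$, then $\Diamond Z\setminus Z$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a club as in Proposition \ref{proposition:basic}(iii) for the name $\dot Z$.

\begin{claim*}
Let $\alpha\in C\cap E$, let $\eta<\alpha$, and let $Y\in W[G_\eta]$ be a subset of $\alpha\setminus Z$. Then $Y\cap\Diamond Z$ is bounded in $\alpha$.
\end{claim*}

\begin{proof}[Proof of the Claim]
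Let $\tau$ be a $\PPP_\eta$-name for a subset of $\alpha$ with $\tau^G=Y$. Since $\alpha\in C$, there is a condition $p\in G_\alpha$ that forces $\tau\cap\dot Z=\emptyset$. By Definition \ref{definition:iteration}(ii), there is $\varepsilon$ with $\eta\leq\varepsilon<\alpha$ such that $p$ belongs to every $\varepsilon$-variant of $G$. If $\delta\in Y\setminus\varepsilon$ and $H$ is a $\delta$-variant of $G$, then $p\in H$ and $\tau^H=Y$, and hence $\delta\notin Z^H$.
\end{proof}

For (i), let $X$ be a window whose supremum lies in $C$ and in a club witnessing that $Z$ is null. Then a final segment of $X$ is disjoint from $Z$, and the claim applies to this final segment.

For (ii), fix $\eta<\theta$. Since $\theta$ is inaccessible in $W'[G'_\eta]$, this model contains fewer than $\theta$ subsets of $\mu$. Each of them lies in some $W[G_\delta]$, so there is $\eta^*<\theta$ such that all of them lie in $W[G_{\eta^*}]$. Now let $X$ be a window whose supremum $\alpha>\beta$ lies in $C$ and is closed under the map $\eta\mapsto\eta^*$. Pick $\eta$ with $\beta\leq\eta<\alpha$ and $X\in W[G_\eta]\cap W'[G'_\eta]$. The preimage of $X\setminus Z$ under the increasing enumeration of $X$ is a subset of $\mu$ in $W'[G'_\eta]$, so it lies in $W[G_{\eta^*}]$. Hence $X\setminus Z\in W[G_{\max\{\eta,\eta^*\}}]$, and the claim shows that $X\cap(\Diamond Z\setminus Z)$ is bounded in $\alpha$.
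\end{proof}

\section{Predictable functions}\label{section:predictable}

In this section, we use the well-foundedness of the ordinals to find functions whose value at $\delta$ is decided at stage $\delta$ over both grounds. Functions are compared pointwise.

\begin{definition}
Let $f\colon\theta\to\Ord$ be a function in $\VV$.
\begin{enumerate}
\item $f$ is \emph{predictable over $W$} if $f^H(\delta)=f(\delta)$ for all sufficiently large $\delta<\theta$ and all $\delta$-variants $H$ of $G$.
\item The function $\lfloor f\rfloor\colon\theta\to\Ord$ is defined by
\[ \lfloor f\rfloor(\delta)~=~\min\Set{f^H(\delta)}{\text{$H$ is a $\delta$-variant of $G$}}. \]
\end{enumerate}
\end{definition}

\begin{proposition}\label{proposition:predictable}
\begin{enumerate}
\item We have $\lfloor f\rfloor\leq f$, and $\lfloor f\rfloor$ is predictable over $W$.
\item The pointwise minimum of countably many functions that are predictable over $W$ is predictable over $W$.
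\end{enumerate}
\end{proposition}

\begin{proof}
The inequality holds because $G$ is a variant of itself. The value $\lfloor f\rfloor(\delta)$ is the least $\eta$ such that some condition in $\PPP/G_\delta$ forces $\dot f(\check\delta)=\check\eta$. By Lemma \ref{lemma:transfer}, if $\delta$ is large and $H$ is a $\delta$-variant of $G$, then $\lfloor f\rfloor^H(\delta)$ is obtained from $\dot f$ and $H_\delta=G_\delta$ by the same definition. This proves (i). For (ii), let $m=\min_nf_n$. By Lemma \ref{lemma:transfer}, we have $m^H(\delta)=\min_nf_n^H(\delta)=\min_nf_n(\delta)$ for all large $\delta$ and all $\delta$-variants $H$ of $G$.
\end{proof}

The alternation in the next proof resembles the construction of common knowledge in \cite{Aumann}. An alternation between grounds is also used in \cite{Usuba}.

\begin{lemma}\label{lemma:descent}
For every $f\colon\theta\to\Ord$, there is a function $m\leq f$ that is predictable over both $W$ and $W'$, such that $\Set{\delta<\theta}{f(\delta)=m(\delta)}$ is not null.
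\end{lemma}

\begin{proof}
Set $f_0=f$, $f_{2n+1}=\lfloor f_{2n}\rfloor$ and $f_{2n+2}=\lfloor f_{2n+1}\rfloor'$. This sequence is non-increasing, and therefore
\[ m~=~\min_{n<\omega}f_{2n+1}~=~\min_{n<\omega}f_{2n+2} \]
is predictable over both grounds, by Proposition \ref{proposition:predictable}. The sets $Z_n=\Set{\delta<\theta}{f_n(\delta)=m(\delta)}$ cover $\theta$.

Let $n$ be even and let $\delta\in Z_{n+1}$ be sufficiently large. There is a $\delta$-variant $H$ of $G$ with
\[ f_n^H(\delta)~=~f_{n+1}(\delta)~=~m(\delta)~=~m^H(\delta), \]
and so $\delta\in Z_n^H$. Hence $Z_{n+1}\subseteq^*\Diamond Z_n$. In the same way, $Z_{n+1}\subseteq^*\Diamond'Z_n$ for odd $n$. If $Z_0$ were null, then all $Z_n$ would be null by Lemma \ref{lemma:null}(i) and its counterpart for $W'$. This would contradict Lemma \ref{lemma:windows}.
\end{proof}

We now isolate the configuration that will arise from a failure of Theorem \ref{theorem:main}. One should think of $\pair{\gamma}{\xi}\in S$ as saying that the value $A(\xi)$ is undecided at stage $\gamma$.

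\begin{definition}\label{definition:splitting}
Let $A\colon\lambda\to2$ be a function in $W'$, where $\lambda$ is an ordinal. A \emph{splitting pair for $A$} consists of sets $S\subseteq T\subseteq\theta\times\lambda$ with the following properties:
\begin{enumerate}
\item The first coordinates of the elements of $S$ are unbounded in $\theta$, and $T\in W'[G'_\beta]$ for some $\beta<\theta$.
\item If $\gamma$ is sufficiently large, $\pair{\gamma}{\xi}\in S$ and $i<2$, then there is a $\gamma$-variant $H$ of $G$ with $\pair{\gamma}{\xi}\in S^H$ and $A^H(\xi)=i$.
\item If $\gamma$ is sufficiently large and $\pair{\gamma}{\xi}\in T$, then there is a $\gamma$-variant $H'$ of $G'$ with $\pair{\gamma}{\xi}\in S^{H'}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:nopair}
No function $A\colon\lambda\to2$ in $W'$ has a splitting pair.
\end{lemma}

\begin{proof}
Assume, towards a contradiction, that $S$ and $T$ form a splitting pair for $A$, with $T\in W'[G'_\beta]$. Given $\delta<\theta$, define
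\[ s(\delta)=\min\Set{\xi}{\exists\gamma\geq\delta~\pair{\gamma}{\xi}\in S}\quad\text{and}\quad t(\delta)=\min\Set{\xi}{\exists\gamma\geq\delta~\pair{\gamma}{\xi}\in T}. \]
Then $t\leq s$ and $t\in W'[G'_\beta]$. Apply Lemma \ref{lemma:descent} to $t$ to obtain $m\leq t$. Set
\[ Y_s=\Set{\delta<\theta}{s(\delta)=m(\delta)}\quad\text{and}\quad Y_t=\Set{\delta<\theta}{t(\delta)=m(\delta)}. \]
The set $Y_t$ is not null. By Lemma \ref{lemma:transfer}, the inequalities $m\leq t\leq s$ and the definitions in this proof remain valid in all $\delta$-variants of $G$ and of $G'$, for large $\delta$.

\begin{claim*}
$Y_s$ is not null.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\delta\in Y_t$ be sufficiently large. Pick $\gamma\geq\delta$ with $\pair{\gamma}{t(\delta)}\in T$, and a $\gamma$-variant $H'$ of $G'$ with $\pair{\gamma}{t(\delta)}\in S^{H'}$. Then $H'$ is a $\delta$-variant of $G'$, and
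\[ m(\delta)~=~m^{H'}(\delta)~\leq~s^{H'}(\delta)~\leq~t(\delta)~=~m(\delta). \]
Hence $\delta\in Y_s^{H'}$. This shows that $Y_t\subseteq^*\Diamond'Y_s$, and the claim follows from Lemma \ref{lemma:null}(i) for $W'$.
\end{proof}

For $i<2$, set $Z_i=\Set{\delta<\theta}{A(t(\delta))=i}$. These two sets are disjoint and lie in $W'[G'_\beta]$. Let $\delta\in Y_s$ be sufficiently large and let $i<2$. Pick $\gamma\geq\delta$ with $\pair{\gamma}{s(\delta)}\in S$, and a $\gamma$-variant $H$ of $G$ with $\pair{\gamma}{s(\delta)}\in S^H$ and $A^H(s(\delta))=i$. Then
\[ m(\delta)~=~m^H(\delta)~\leq~t^H(\delta)~\leq~s^H(\delta)~\leq~s(\delta)~=~m(\delta). \]
So $t^H(\delta)=s(\delta)$, and hence $\delta\in Z_i^H$. We have shown that
\[ Y_s~\subseteq^*~\Diamond Z_0\cap\Diamond Z_1~\subseteq~(\Diamond Z_0\setminus Z_0)\cup(\Diamond Z_1\setminus Z_1). \]
The set on the right is null by Lemma \ref{lemma:null}(ii), contradicting the claim.
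\end{proof}

\section{The proof of the main theorem}\label{section:proof}

It remains to construct splitting pairs. This is the only place where we use the properness of the quotients. The set $T$ has to lie in a fixed model $W'[G'_\beta]$, so the existence of the required variants must not depend on the part of $G'$ between stages $\beta$ and $\gamma$. We achieve this with countable elementary submodels whose intersection with $\gamma$ is contained in $\beta$.

\begin{lemma}\label{lemma:pair}
If $A\colon\lambda\to2$ is a function in $W'$ that lies in no model $W[G_\delta]$ with $\delta<\theta$, then $A$ has a splitting pair.
\end{lemma}

\begin{proof}
Let $F$ be the set of all $\pair{\gamma}{\xi}\in E\times\lambda$ such that, for each $i<2$, there is a $\gamma$-variant $H$ of $G$ with $\gamma\in E^H$ and $A^H(\xi)=i$. For $i<2$, set
\[ F_i~=~\Set{\pair{\gamma}{\xi}\in F}{A(\xi)=i}. \]
Every $\gamma\in E$ is the first coordinate of an element of $F$. Otherwise, all $\gamma$-variants $H$ of $G$ with $\gamma\in E^H$ would satisfy $A^H=A$, and this would define $A$ in $W[G_\gamma]$.

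The definition of $F$ uses the fixed names $\dot E$ and $\dot A$. If $H$ is a $\gamma$-variant of $G$, then $H$ and $G$ have the same $\gamma$-variants. So Lemma \ref{lemma:transfer} shows that the following statement holds for all sufficiently large $\gamma$:
\begin{equation}\label{equation:both}
\text{If $\pair{\gamma}{\xi}\in F$ and $i<2$, then $\pair{\gamma}{\xi}\in F_i^H$ for some $\gamma$-variant $H$ of $G$.}
\end{equation}

Next, fix a sufficiently large regular cardinal $\chi$. Then $\HH{\chi}=\HH{\chi}^W[G]=\HH{\chi}^{W'}[G']$. For every $R\subseteq\HH{\chi}$, there is a $\PPP$-name $\tau_R\in W$ with $\tau_R\subseteq\HH{\chi}^W$ and $\tau_R^G=R$, and there is an analogous $\PPP'$-name $\tau'_R\in W'$. In $\omega$ steps, we construct a countable set $\calR$ of subsets of $\HH{\chi}$ with the following properties:
\begin{itemize}
\item $\calR$ contains $\HH{\chi}^W$, $\HH{\chi}^{W'}$, a well-ordering of $\HH{\chi}^W$ that lies in $W$, and a well-ordering of $\HH{\chi}^{W'}$ that lies in $W'$.
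\item $\calR$ contains $\{x\}$ whenever $x$ is one of $\mu$, $\PPP$, $\PPP'$, $G$, $G'$, the two sequences of complete suborders, or the fixed $\PPP$-names and $\PPP'$-names of $F$, $F_0$ and $F_1$.
\item If $R\in\calR$, then $\tau_R,\tau'_R\in\calR$.
\end{itemize}
Enumerating the predicates in order type $\omega$, we form the structures
\[ \frA=\langle\HH{\chi},\in,R\rangle_{R\in\calR},\qquad \frB=\langle\HH{\chi}^W,\in,R\rangle_{R\in\calR\cap W},\qquad \frB'=\langle\HH{\chi}^{W'},\in,R\rangle_{R\in\calR\cap W'}. \]
Let $B$ be the set of all triples $\langle\beta,\gamma,\xi\rangle$ with $\beta<\gamma<\theta$ and $\xi<\lambda$ for which there is a countable $M\prec\frA$ with $\gamma,\xi\in M$ and $M\cap\gamma\subseteq\beta$. We write $B_\beta$ and $B^H_\beta$ for the sections of $B$ and $B^H$ at $\beta$.

By Proposition \ref{proposition:basic} and Lemma \ref{lemma:transfer}, we can fix $\beta_0<\theta$ such that the following statements and their counterparts for $W'$ hold:
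\begin{itemize}
\item $\frB\in W[G_{\beta_0}]$.
\item If $H$ is a $\beta_0$-variant of $G$, then $\frA^H=\langle\HH{\chi}^{W[H]},\in,\tau_R^H\rangle_{R\in\calR}$, and $B^H$ is defined from $\frA^H$ in $W[H]$ in the same way as $B$ is defined from $\frA$.
\end{itemize}
For each formula in the language of $\frA$, the forcing relation is definable in $\frB$, and $\frB$ satisfies the maximum principle. Hence the usual application of the Tarski--Vaught test shows that
\begin{equation}\label{equation:lift}
\text{$N\prec\frB$ implies $N[H]\prec\frA^H$ for every $\beta_0$-variant $H$ of $G$.}
\end{equation}

\begin{claim*}
Let $\beta\geq\beta_0$, let $R\in\{F,F_0,F_1\}$ and let $\pair{\gamma}{\xi}\in B_\beta$ with $\gamma\in E$. Assume that $\pair{\gamma}{\xi}\in R^H$ for some $\gamma$-variant $H$ of $G$. Then every $\beta$-variant $K$ of $G$ has a $\gamma$-variant $H$ with $\pair{\gamma}{\xi}\in R^H\cap B_\beta^H$. The same holds with $G'$ in place of $G$.
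\end{claim*}

\begin{proof}[Proof of the Claim]
We give the proof for $G$; the proof for $G'$ is identical. Let $M\prec\frA$ witness that $\pair{\gamma}{\xi}\in B_\beta$, and fix a $\beta$-variant $K$ of $G$.

Since $\gamma$ is a $\mu$-point of $G$, elementarity yields $\delta\in M\cap\gamma\subseteq\beta$ such that $\gamma$ has cofinality $\mu$ in $W[G_\delta]$. So $\gamma$ is also a $\mu$-point of $K$. Similarly, by Definition \ref{definition:iteration}(ii) and elementarity, every condition in $G_\gamma\cap M$ is forced into the generic filter by a condition in $G_\beta=K_\beta$. Therefore
\begin{equation}\label{equation:roots}
G_\gamma\cap M~\subseteq~K_\gamma.
\end{equation}

Let $N$ be the set of all elements that are definable in $\frB$ from $\gamma$ and $\xi$. Since $\frB$ has a definable well-ordering, we have $N\prec\frB$. Moreover, $N\subseteq M$, and $N$ is a countable set in $W[G_\beta]$. Hence $N[K_\gamma]$ is a countable elementary submodel of $\HH{\chi}$ in $W[K_\gamma]$. It contains $\gamma$, $\xi$, the name $\dot R$ and the quotient $\PPP/K_\gamma$.

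Every element of $N[K_\gamma]\cap\gamma$ is the value of a $\PPP_\gamma$-name $\sigma\in N$ for an ordinal less than $\gamma$. As $\sigma\in M$, some condition in $G_\gamma\cap M$ decides $\sigma$. By \eqref{equation:roots}, we have $\sigma^{K_\gamma}=\sigma^{G_\gamma}\in M\cap\gamma$. This shows that
\[ N[K_\gamma]\cap\gamma~\subseteq~\beta. \]

By our assumption, some condition in $\PPP/G_\gamma$ forces $\pair{\gamma}{\xi}$ to be in $\dot R$. By elementarity, $M$ contains such a condition, together with a condition in $G_\gamma$ that forces it to be in the quotient. By \eqref{equation:roots}, it is then an element of $\PPP/K_\gamma$. So, by the elementarity of $N[K_\gamma]$, there is $q\in N[K_\gamma]\cap(\PPP/K_\gamma)$ that forces $\pair{\gamma}{\xi}$ to be in $\dot R$.

Now apply Definition \ref{definition:iteration}(iii) to $K$ and $\gamma$, with the model $N[K_\gamma]$ and the condition $q$. If the quotient is proper, then we obtain a $\gamma$-variant $H$ of $K$ with $q\in H$ such that $N[K_\gamma][H]$ has the same ordinals as $N[K_\gamma]$. If the quotient is semiproper and $\mu=\omega_1$ in $W[K_\gamma]$, then we obtain such a variant for which the two models have the same intersection with $\mu$. In this case, $N[K_\gamma]$ contains an increasing cofinal function $c\colon\mu\to\gamma$, and every element of $N[K_\gamma][H]\cap\gamma$ lies below $c(\eta)$ for some $\eta\in N[K_\gamma]\cap\mu$. In both cases,
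\[ N[H]\cap\gamma~\subseteq~N[K_\gamma][H]\cap\gamma~\subseteq~\beta. \]
Since $H$ is a $\beta_0$-variant of $G$, \eqref{equation:lift} shows that $N[H]$ witnesses $\pair{\gamma}{\xi}\in B_\beta^H$. Finally, $q\in H$ gives $\pair{\gamma}{\xi}\in R^H$.
\end{proof}

Elements of $E$ have uncountable cofinality in $\VV$. So for every $\gamma\in E$, there are $\beta<\gamma$ and $\xi<\lambda$ with $\pair{\gamma}{\xi}\in F\cap B_\beta$. Since $E$ is stationary, Fodor's lemma yields a single $\beta\geq\beta_0$ such that the first coordinates of the elements of
\[ S~=~F\cap B_\beta \]
are unbounded in $\theta$. Let $T$ be the set of all $\pair{\gamma}{\xi}\in(\theta\setminus\beta)\times\lambda$ such that every $\beta$-variant of $G'$ has a $\gamma$-variant $H'$ with $\pair{\gamma}{\xi}\in F^{H'}\cap B_\beta^{H'}$. This definition can be carried out in $W'[G'_\beta]$, and so $T\in W'[G'_\beta]$.

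If $\pair{\gamma}{\xi}\in S$, then $G'$ itself shows that the assumption of the claim holds for $G'$ and $R=F$. Hence $S\subseteq T$, and we have verified Definition \ref{definition:splitting}(i). By Lemma \ref{lemma:transfer}, the equation $S=F\cap B_\beta$ and the definitions of $F_0$ and $F_1$ remain valid in all $\gamma$-variants of $G$ and of $G'$, for large $\gamma$. So (ii) follows from \eqref{equation:both} and the claim, applied with $R=F_i$ and $K=G$. Finally, (iii) follows from the definition of $T$, because $G'$ is a $\beta$-variant of itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Lemmas \ref{lemma:nopair} and \ref{lemma:pair}, every set of ordinals in $W'$ lies in some $W[G_\delta]$. Each rank initial segment of $W'$ is coded by such a set, and one value of $\delta$ works for a proper class of ranks. Together with the symmetric argument, this yields $\beta<\theta$ with
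\[ W'\subseteq W[G_\beta]\quad\text{and}\quad W\subseteq W'[G'_\beta]. \]

Fix a surjection $e\colon\theta\to\PPP'$ in $W'$. By Proposition \ref{proposition:basic}(iii), there is a club of ordinals $\gamma>\beta$ such that $e^{-1}[G']\cap\gamma\in W[G_\gamma]$ and $\PPP'_\delta\subseteq e[\gamma]$ for all $\delta<\gamma$. For these $\gamma$, the set $\bigcup_{\delta<\gamma}G'_\delta$ lies in $W[G_\gamma]$. If also $\gamma\in E$, then $G'_\gamma$ can be computed from this set by Definition \ref{definition:iteration}(ii), and hence $W'[G'_\gamma]\subseteq W[G_\gamma]$. By symmetry, the two models are equal for all $\gamma$ in the intersection of $E$ with a club.
\end{proof}

\section{Characterizations of large cardinals}\label{section:characterizations}

We will use the uniform definability of grounds in the following form (see \cite[Theorem 12]{FHR}). There is a family $\Set{W_r}{r\in\VV}$, definable without parameters, that consists exactly of the grounds, and the relation ``$G$ is $\PPP$-generic over $W_r$ and $\VV=W_r[G]$'' is first-order expressible. So we may quantify over grounds in formulas. Together with Theorem \ref{theorem:main}, this gives the following result.

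\begin{corollary}
If $\PPP$ is a $\mu$-iteration of length $\theta$ and $G$ is $\PPP$-generic over $\VV$, then the class $\bigcup_{\delta<\theta}\VV[G_\delta]$ is definable in $\VV[G]$ from $\mu$ and $\theta$ alone. In particular, it is definable without parameters if $\mu=\omega_1$ and $\theta=\omega_2$ in $\VV[G]$. \qed
\end{corollary}

Part (iii) of Theorem \ref{theorem:characterization} also concerns cardinals that are not inaccessible, and these need a separate argument. A characterization of inaccessibility by $\CCC_\theta$ is announced in \cite[Section 9]{HLN}. We prove the version that we need, using Silver's tree argument and a simple special case of a theorem of Groszek and Slaman \cite{GS}.

\begin{lemma}\label{lemma:inaccessible}
Assume that $\VV$ is a $\CCC_\theta$-generic extension of each of the grounds $W$ and $W'$. If $\theta$ is inaccessible in $W'$, then it is inaccessible in $W$.
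\end{lemma}

\begin{proof}
Write $\VV=W[c,G]=W'[c',G']$, where $c$ and $c'$ are the Cohen reals. In $\VV$, we have $\theta=\omega_2$, the Continuum Hypothesis holds, and both $W[c]$ and $W'[c']$ are closed under countable sequences. So $\theta$ is regular and uncountable in $W$. Assume, towards a contradiction, that $(2^\kappa)^W\geq\theta$ for some $\kappa<\theta$.

Let $\calT$ be the set of all countable partial functions from $\kappa$ to $2$ in $W$. This is a subset of $W'[c']$ of size at most $\aleph_1$, and so it lies in $U=W'[c',G'_\delta]$ for some $\delta<\theta$. Since $\theta$ is inaccessible in $U$, there is a function $f\colon\kappa\to2$ in $W\setminus U$. The model $\VV$ is an extension of $U$ by a $\sigma$-closed forcing. In $U$, fix a name $\dot f$ for $f$, and a condition $p$ forcing that $\dot f\notin U$ and that $\dot f\restriction x\in\calT$ for all domains $x$ of elements of $\calT$.

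Since $\CCC_\theta$ is proper, these domains form a stationary set of countable subsets of $\kappa$ in $\VV$, and hence in $U$. So in $U$, there is a countable elementary submodel $N$ of some large $\HH{\chi}$ that contains the forcing, $\kappa$, $\dot f$ and $p$, such that $x=N\cap\kappa$ is one of these domains. Fix an enumeration of $x$. Choose a tree $\seq{p_s}{s\in{}^{<\omega}2}$ of conditions in $N$ below $p$ such that $p_s$ decides $\dot f$ at the first $|s|$ elements of $x$, and the two immediate successors of $p_s$ force different values at some element of $x$. Every branch has a lower bound. We therefore obtain a continuous injection $g\colon{}^\omega2\to{}^x2$ whose range is contained in $\calT\subseteq W$. Since $g$ has a countable code, it lies in $W[c]$.

Let $\dot g\in W$ be a name for $g$ with respect to Cohen forcing. For each condition $q$ in the Cohen generic filter, let $D_q$ be the set of all $a\in{}^\omega2\cap W$ such that $q$ forces $\dot g(\check a)=\check b$ for some $b\in W$. These countably many sets cover ${}^\omega2\cap W$, which is not meager in $W[c]$. So some $D_q$ is dense in the basic open set given by some $s\in{}^{<\omega}2$. As $g\restriction D_q\in W$, the restriction of $g$ to this open set has a code in $W$. The real $s^\frown c$ can be computed from this code and from $g(s^\frown c)\in W$. Hence $c\in W$, a contradiction.
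\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:characterization}]
(i) Let $\Phi^*(\theta,\mu)$ be the following statement:
\begin{quote}
\emph{There is a ground $W'$ in which $\theta$ is inaccessible and $\Phi(\theta)$ holds, such that the universe is a generic extension of $W'$ by a $\mu$-iteration of length $\theta$.}
\end{quote}
Let $\theta$ be inaccessible and let $\PPP$ be a $\mu$-iteration of length $\theta$. If $\Phi(\theta)$ holds, then $\PPP$ clearly forces $\Phi^*(\theta,\mu)$. Conversely, let $G$ be $\PPP$-generic over $\VV$ and let $W'$ witness $\Phi^*(\theta,\mu)$ in $\VV[G]$. By Theorem \ref{theorem:main}, the models $\VV$ and $W'$ have a common extension by forcings of size less than $\theta$. The formula $\Phi(\theta)$ holds in this extension, because it holds in $W'$. So it is forced over $\VV$ below some condition of a small forcing, and stability shows that it holds in $\VV$.

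(ii) Apply (i) with the formula $\Phi^*(\theta,\omega_n)$, noting that $\Col{\omega_n}{\theta}$ preserves $\omega_n$. Applying (i) to the trivial forcing shows that the characterization is strong.

(iii) Let $\varphi(\theta)$ say that either $\Phi(\theta)$ holds, or the universe is a $\CCC_\theta$-generic extension of a ground in which $\Phi(\theta)$ holds. If $\Phi(\theta)$ holds, then $\CCC_\theta$ forces $\varphi(\theta)$. Conversely, assume that $\CCC_\theta$ forces $\varphi(\theta)$. In a $\CCC_\theta$-generic extension, we have $\theta\leq\omega_2$, so the second alternative holds there. By Lemma \ref{lemma:inaccessible}, $\theta$ is inaccessible in $\VV$, and (i) now yields $\Phi(\theta)$. The characterization is strong, because the second alternative fails whenever $\theta$ is inaccessible.
\end{proof}

\begin{remark}
The proof is unchanged if $\Phi$ has further ordinal parameters, so it applies to $\lambda$-ineffability. For completeness, we recall why this property is stable under a forcing $\QQQ$ of infinite size $\nu<\theta$. It passes to the extension, because a name for a list is coded by a list in the ground model, and because $\QQQ$ preserves stationary subsets of $\mathcal{P}_\theta(\lambda)$.

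In the other direction, extend a given ground model list to the new sets $a$ by choosing $d_a\notin\VV$ of the form $a\cap x_a$, where $x_a\in\VV$ has size at most $\nu$. This is possible by the $\nu^+$-approximation property (see \cite{Hamkins}). Assume that $d_a=D\cap a$ for stationarily many $a$. If this held for cofinally many new sets $a$, then $D$ would be covered by some $y\in\VV$ of size $\nu$, and a new set $a\supseteq y$ with $d_a=D\cap a$ would satisfy $d_a=y\cap x_a\in\VV$. So it holds for stationarily many $a\in\VV$, and $D\in\VV$ by the approximation property.
\end{remark}

For the L\'evy collapse, we obtain a complete solution of the characterization problem among inaccessible cardinals. The only obstruction is that the collapse absorbs its own initial segments.

\begin{theorem}\label{theorem:exact}
Given $0<n<\omega$, the following statements are equivalent for every formula $\Phi(v)$:
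\begin{enumerate}
\item $\Col{\omega_n}{\theta}$ characterizes $\Phi$ among inaccessible cardinals through some formula.
\item $\ZFC$ proves that $\Phi(\theta)$ is equivalent to $\one\Vdash_{\Col{\omega_n}{\delta}}\Phi(\check\theta)$ for all inaccessible $\theta$ and all $\delta<\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\varphi$ witnesses (i). The product $\Col{\omega_n}{\delta}\times\Col{\omega_n}{\theta}$ is forcing equivalent to $\Col{\omega_n}{\theta}$ (see \cite[Section 14]{Cummings}), and its first factor changes neither the inaccessibility of $\theta$ nor the definition of the second factor. Hence both statements in (ii) are equivalent to the statement that this product forces $\varphi(\check\theta)$.

Now assume (ii). Let $\varphi(\theta)$ say that the universe is a $\Col{\omega_n}{\theta}$-generic extension of a ground in which $\theta$ is inaccessible and $\Phi(\theta)$ holds. By Theorem \ref{theorem:main}, any two grounds of this form, whether or not they satisfy $\Phi(\theta)$, have a common extension by some $\Col{\omega_n}{\gamma}$ with $\gamma<\theta$. By (ii) and the weak homogeneity of this forcing, they agree on $\Phi(\theta)$. So $\varphi$ witnesses (i).
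\end{proof}

\section{Concluding remarks and open questions}

The inaccessibility of $\theta$ is needed in both grounds. For example, a L\'evy collapse extension is also an extension of itself by the trivial forcing. However, the proof of Theorem \ref{theorem:main} only uses that $\theta$ is regular and that $2^\mu<\theta$ holds in all models $W[G_\delta]$ and $W'[G'_\delta]$. So the theorem also applies, for instance, to finite support iterations of length $\omega_3$ of c.c.c.\ forcings of size at most $\aleph_2$ over models of the Generalized Continuum Hypothesis.

The continuity requirement in Definition \ref{definition:iteration}(ii) cannot be dropped. Following Kunen \cite{Kunen}, the proof of \cite[Theorem 9.3]{HLN} produces an inaccessible cardinal $\theta$ and a $\sigma$-closed $\theta$-Souslin tree such that forcing with the tree makes $\theta$ weakly compact. The Boolean completion of this tree is the union of the atomic complete subalgebras given by its levels, and it satisfies all the other requirements on an $\omega_1$-iteration of length $\theta$. Yet $\theta$ is weakly compact in the extension and not in the ground model.

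Our argument does not cover the Solovay model. There, the null sets defined from windows of order type $\omega$ need not form a $\sigma$-ideal, and the claim in the proof of Lemma \ref{lemma:pair} has no evident analogue.

\begin{question}
Assume that $\VV$ is a $\Col{\omega}{\theta}$-generic extension of two grounds in which $\theta$ is inaccessible. Do these grounds have a common extension by forcings of size less than $\theta$?
\end{question}

For uncountable $\mu$, properness is only used in Lemma \ref{lemma:pair}, and we do not know whether it is necessary.

\begin{question}
Does Theorem \ref{theorem:main} remain true if clause (iii) is removed from Definition \ref{definition:iteration}?
\end{question}

Finally, Theorem \ref{theorem:characterization} shows that $\Col{\omega_1}{\theta}$ characterizes Mahlo cardinals among inaccessible cardinals. It does not settle \cite[Question 9.6]{HLN}, which asks whether this can be done by a specific statement about special Aronszajn trees. More generally, it remains to be seen whether the formulas of Section \ref{section:characterizations} can be replaced by combinatorial principles.

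\begin{question}
Is there a natural statement about trees or colorings on $\omega_2$ through which $\Col{\omega_1}{\theta}$ characterizes weak compactness among inaccessible cardinals?
\end{question}

\end{document}
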